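\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{introdef}[introthm]{Definition}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{subsection}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Free boundary minimal Möbius bands: a short proof]{A short proof of the non-existence of free boundary minimal Möbius bands in the unit three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of C. A. Toro Cardona that the Euclidean ball $\BB^3$ contains no free boundary branched minimal Möbius band. It needs no Weierstrass representation, no normal form for the deck transformation and no expansion at the branch points.
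\end{abstract}

\maketitle

\section{Introduction}
\noindent The subject of this note is minimal surfaces that end orthogonally on the boundary of the unit ball
\begin{equation*}
    \BB^3=\{x\in\RR^3 : |x|\leq 1\}.
\end{equation*}
\begin{introdef}\label{def}
Let $(\Sigma,h)$ be a compact connected Riemannian surface with boundary, orientable or not. A non-constant smooth map $X:\Sigma\to\RR^3$ is a branched minimal immersion if, in every isothermal chart $z=s+it$,
\begin{itemize}
    \item[(i)] $X_{ss}+X_{tt}=0$, and
    \item[(ii)] $|X_s|=|X_t|$ and $X_s\cdot X_t=0$.
\end{itemize}
It is free boundary in $\BB^3$ if in addition, along $\partial\Sigma$,
\begin{itemize}
    \item[(iii)] $|X|=1$, and
    \item[(iv)] the conormal derivative of $X$ is a multiple of $X$.
\end{itemize}
\end{introdef}
\noindent The zeros of $dX$ are the \textit{branch points}, and all other points are \textit{regular}. Branch points are allowed both in the interior and on the boundary. This is the class of maps considered in \cite{Toro}, where smoothness up to the boundary is quoted from the classical regularity theory \cite{NitscheBook} in order to give a meaning to (iv).

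\medskip
\noindent J. Nitsche \cite{Nitsche} used the Hopf differential to show that free boundary minimal disks in $\BB^3$ are equatorial. A. Fraser and R. Schoen extended this to branched disks in any codimension \cite{FS15}, and they also found a free boundary minimal Möbius band in $\BB^4$ \cite[Proposition 7.1]{FS16}. Other examples have since been constructed by M. Schulz in toroids \cite{Schulz} and by M. Spezia in four-dimensional spherical caps \cite{Spezia}. After producing immersed, non-rotational annuli in $\BB^3$, I. Fernández, L. Hauswirth and P. Mira \cite{FHM} asked whether Möbius bands occur there too. C. A. Toro Cardona showed that they do not:
\begin{introthm}[{\cite{Toro}}]\label{main}
No branched minimal immersion of a Möbius band is free boundary in $\BB^3$.
\end{introthm}
\noindent The proof in \cite{Toro}, the only earlier one we know of, takes place on the annulus that doubly covers the band. The surface is continued analytically across the sphere, and the Hopf differential is extended over the branch points by an asymptotic expansion. The Codazzi equation and Joachimsthal's theorem then determine this differential. Next, the deck transformation is put in the form $z\mapsto-1/\bar z$ by means of the classification of the automorphisms of an annulus. The contradiction comes from a transformation law, derived from the Enneper--Weierstrass representation and formulas of W. Meeks \cite{Meeks}.

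\medskip
\noindent We keep the underlying idea of \cite{Toro}, that the Hopf differential of the annulus is too rigid to be compatible with the deck transformation, but we need none of the tools just listed. Two observations replace them. First, the square of the Hopf differential is a constant multiple of $X_z\cdot X_{zzz}\,dz^4$. This expression is visibly holomorphic and visibly zero at the branch points, so these points never have to be examined. Second, unless the surface is flat, the two boundary circles of the annulus have normal curvature of one and the same strict sign. This is absurd, since they trace the same curve with opposite normals. Beyond elementary complex analysis, the only result we quote is the uniformization of annuli.

\medskip
\noindent The use of the quartic differential $X_{zz}\cdot X_{zz}\,dz^4$, and its computation along the boundary, are taken from A. Fraser and R. Schoen's treatment of disks \cite[Theorem 2.1]{FS15}. The rigidity of the Hopf differential of a free boundary annulus is also known: see M. Li \cite[Lemma 4.3]{Li} and J. Lee and E. Yeon \cite[Section 4]{LY} for immersions, and \cite[Section 3]{Toro} for the branched case. We prove what we use of both.

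\medskip
\noindent In Section \ref{generalities} we fix coordinates and compute the square of the Hopf differential. In Section \ref{annuli} we show that it is constant on a free boundary annulus. Theorem \ref{main} is deduced in Section \ref{bands}.

\section{Generalities about branched minimal annuli}\label{generalities}
\subsection{Conformal coordinates} We recall the classical uniformization theorem for annuli.
\begin{thm}[{\cite[Proposition 3.2.1]{Hubbard}; see \cite{OPS} for smooth boundaries}]\label{uniformization}
A Riemannian surface diffeomorphic to $\mathbb{S}^1\times[0,1]$ is conformally diffeomorphic, boundary included, to a flat cylinder $A=(\RR/2\pi\ZZ)\times[0,a]$ with $a>0$.
\end{thm}
\noindent We use the coordinate $z=s+it$ on $A$ and write $'$ for $\partial_s$, which on holomorphic functions is the complex derivative. The dot product is extended $\CC$-bilinearly to $\CC^3$. Given a branched minimal immersion $X:A\to\RR^3$, put
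\begin{equation*}
    \phi=X_s-iX_t.
\end{equation*}
Conditions (i) and (ii) say that $\phi$ is holomorphic and that $\phi\cdot\phi=0$. The branch points are the zeros of $\phi$. At regular points we also have
\begin{equation*}
    N=\frac{X_s\times X_t}{|X_s\times X_t|},\qquad f=N\cdot\phi'=N\cdot X_{ss}-i\,N\cdot X_{st}.
\end{equation*}
Thus $\frac12 f\,dz^2$ is the Hopf differential.

\subsection{The square of the Hopf differential} Unlike $f$, the function $q=\phi'\cdot\phi'$ is smooth on all of $A$, and holomorphic in the interior, by its very definition.
\begin{prop}\label{square}
We have $q=0$ at the branch points and $q=f^2$ at the regular points.
\end{prop}
\begin{proof}
Differentiating $\phi\cdot\phi=0$ twice gives
\begin{equation*}
    \phi\cdot\phi'=0,\qquad q=-\phi\cdot\phi''.
\end{equation*}
The second identity proves the first claim. At a regular point, $\phi,\bar\phi,N$ is a basis of $\CC^3$ with $\phi\cdot\phi=\phi\cdot N=\bar\phi\cdot N=0$ and $\phi\cdot\bar\phi\neq0$. So $\phi\cdot\phi'=0$ forces $\phi'=\alpha\phi+fN$ for some $\alpha\in\CC$, and squaring gives $q=f^2$.
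\end{proof}

\section{Free boundary minimal annuli}\label{annuli}
\subsection{Constancy of the Hopf differential} The free boundary condition enters only in the next statement.
\begin{thm}[{\textit{Cf. }\cite{LY}, \cite{Toro}}]\label{constant}
Let $X:A\to\RR^3$ be a free boundary branched minimal immersion in $\BB^3$. Then either $f=0$ at every regular point, or there are no branch points and $f$ is a non-zero real constant.
\end{thm}
\begin{proof}
Along $\partial A$ we have $X_t=\lambda X$ with $\lambda=X_t\cdot X$, and therefore
\begin{equation*}
    X_{st}=\lambda_sX+\lambda X_s.
\end{equation*}
At a regular boundary point $\lambda\neq0$, so $N\cdot X=0$. Hence $N\cdot X_{st}=0$, that is, $f$ is real there. By Proposition \ref{square}, $q$ is real on all of $\partial A$. The maximum principle gives $\operatorname{Im}q\equiv0$, so the holomorphic function $q$ is constant.

If $q=0$, then $f=0$ at every regular point. If $q\neq0$, there are no branch points. Then $f$ is a continuous square root of $q$ on the connected set $A$, so it is a non-zero constant, and it is real on $\partial A$.
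\end{proof}

\section{Free boundary minimal Möbius bands}\label{bands}
\subsection{The main theorem} We now restate and prove Theorem \ref{main}.
\begin{thm}
Let $(M,h)$ be a compact Möbius band. There is no free boundary branched minimal immersion of $(M,h)$ in $\BB^3$.
\end{thm}
\begin{proof}
Suppose there is one, and lift it to the orientable double cover. Definition \ref{def} is conformally invariant, so by Theorem \ref{uniformization} the lift is a free boundary branched minimal immersion $X:A\to\RR^3$. The deck transformation is a diffeomorphism $T:A\to A$ with $X\circ T=X$ and $\det dT<0$. By the chain rule, $X_s\times X_t=(\det dT)\,(X_s\times X_t)\circ T$. Hence $T$ preserves the set of regular points, and on this set
\begin{equation}\label{flip}
    N\circ T=-N.
\end{equation}
We rule out both alternatives of Theorem \ref{constant}.

Suppose that $f=0$. Then $X_{ss}$, $X_{st}$ and $X_{tt}=-X_{ss}$ are orthogonal to $N$, so the second fundamental form vanishes and $N$ is locally constant. The interior regular points form a non-empty connected set, because the interior zeros of the holomorphic map $\phi\not\equiv0$ are isolated. So $N$ is constant on this set, which contradicts \eqref{flip}.

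Suppose instead that there are no branch points and that $N\cdot X_{ss}\equiv c\neq0$. Since $T$ preserves $\partial A$, we can write $T(s,0)=(\sigma(s),b)$ with $b\in\{0,a\}$. Differentiating $X(s,0)=X(\sigma(s),b)$ twice gives
\begin{equation*}
    X_{ss}(s,0)=(\sigma')^2\,X_{ss}(\sigma,b)+\sigma''\,X_s(\sigma,b).
\end{equation*}
Taking the dot product with $N(s,0)=-N(\sigma,b)$, we obtain $c=-(\sigma')^2c$, which is impossible.
\end{proof}

\subsection{An example} The following example, which is not part of the proof, shows where the dimension matters.
\begin{ex}
Up to scaling, the Möbius band of A. Fraser and R. Schoen in $\BB^4$ \cite[Proposition 7.1]{FS16} is parametrized on a cylinder $|t|\leq t_0$ by
\begin{equation*}
    X(s,t)=(2\sinh t\cos s,\ 2\sinh t\sin s,\ \cosh2t\cos2s,\ \cosh2t\sin2s).
\end{equation*}
Here $q\equiv12$ is again constant, and the normal part of $X_{ss}$ is a nowhere vanishing normal field on the band. A Möbius band in $\RR^4$ can carry such a field, whereas in $\RR^3$ the field would orient it.
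\end{ex}

\begin{thebibliography}{99}

\bibitem{FHM} I. Fernández, L. Hauswirth and P. Mira, \textit{Free boundary minimal annuli immersed in the unit ball}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2208.14998.

\bibitem{FS15} A. Fraser and R. Schoen, \textit{Uniqueness theorems for free boundary minimal disks in space forms}, Int. Math. Res. Not. IMRN (2015), no. 17, 8268--8274.

\bibitem{FS16} A. Fraser and R. Schoen, \textit{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{Hubbard} J. H. Hubbard, \textit{Teichmüller theory and applications to geometry, topology, and dynamics, Vol. 1}, Matrix Editions, Ithaca, 2006.

\bibitem{LY} J. Lee and E. Yeon, \textit{A new approach to the Fraser--Li conjecture with the Weierstrass representation formula}, Proc. Amer. Math. Soc. \textbf{149} (2021), 5331--5345.

\bibitem{Li} M. Li, \textit{Free boundary minimal surfaces in the unit ball: recent advances and open questions}, arXiv:1907.05053.

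\bibitem{Meeks} W. H. Meeks III, \textit{The classification of complete minimal surfaces in $\RR^3$ with total curvature greater than $-8\pi$}, Duke Math. J. \textbf{48} (1981), 523--535.

\bibitem{NitscheBook} J. C. C. Nitsche, \textit{Vorlesungen über Minimalflächen}, Springer, Berlin, 1975.

\bibitem{Nitsche} J. C. C. Nitsche, \textit{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \textit{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{Schulz} M. B. Schulz, \textit{Free boundary minimal Möbius bands in toroids}, arXiv:2410.05781.

\bibitem{Spezia} M. Spezia, \textit{Free boundary minimal Möbius band in spherical caps}, arXiv:2507.22332.

\bibitem{Toro} C. A. Toro Cardona, \textit{Non-existence of free boundary minimal Möbius bands in the unit three-ball}, arXiv:2404.11101.

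\end{thebibliography}

\end{document}
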